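\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Semiconcavity of the cut time up to the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
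\maketitle

\begin{abstract}
\noindent
We show that the cut time of a smooth globally hyperbolic spacetime is, near every future causal vector whose cut point exists, the minimum of a smooth family of functions parametrized by a sphere. In particular it is locally semiconcave and locally Lipschitz. The result covers null vectors and conjugate cut points, allows the base point to vary, and holds for spacelike submanifolds as well. It removes the blow-up at the null cone from a recent theorem of Metsch, and implies that the null cut locus has locally finite Hausdorff measure in codimension two. For smooth complete Riemannian manifolds it improves the Lipschitz theorem of Itoh--Tanaka and Li--Nirenberg to semiconcavity. The result is sharp in two respects: every positive minimum of such a family is locally a restriction of a cut time, and if the cut point need not exist, nothing beyond lower semicontinuity is true.
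\end{abstract}

\tableofcontents

\section{Introduction}

The cut time of a tangent vector is the time at which its geodesic stops realizing the distance. Its regularity governs the size of the cut locus and the shape of the injectivity domain. On a complete Riemannian manifold it is locally Lipschitz wherever it is finite, by theorems of Itoh and Tanaka \cite{IT} and of Li and Nirenberg \cite{LN}. Castelpietra and Rifford \cite{CR} gave another proof and showed that the first conjugate time is even locally semiconcave.

For globally hyperbolic spacetimes, continuity of the cut time $\rho$ is classical \cite{BEE}. Metsch \cite{Metsch} recently adapted the method of Itoh and Tanaka to this setting. He fixes a point $x$ and a future causal vector $v_*\in T_xM$ whose cut point exists, and proves that
\begin{equation}\label{eq:old}
 |\rho(v)-\rho(w)|\le \frac{C\,|v-w|}{\min\{|v|_g^2,|w|_g^2\}}
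\end{equation}
for timelike $v,w\in T_xM$ near $v_*$ \cite[Theorem 1.4]{Metsch}. If the cut point is not conjugate to $x$, he also obtains the Lipschitz property for null $v_*$ and semiconcavity for timelike $v_*$. He leaves open whether $\rho$ is always Lipschitz up to the null cone and whether $\{\rho<\infty\}$ is open, and he anticipates an extension to spacelike submanifolds.

We settle these three points. Our main result, Theorem \ref{thm:main}, represents $\rho$ locally as the minimum of a smooth finite-dimensional family. Hence the denominator in \eqref{eq:old} can be deleted, and $\rho$ is locally semiconcave, whatever the causal character of $v_*$ and whether or not its cut point is conjugate. Theorems \ref{thm:converse} and \ref{thm:lsc} show that the conclusion is optimal and that the existence of the cut point has to be assumed.

To our knowledge, semiconcavity in this generality is new for Riemannian manifolds too. There it was known in the absence of conjugate cut points (see Loeper and Villani \cite{LV}), and on surfaces under a convexity assumption on the tangent focal cut loci, by Figalli, Rifford and Villani \cite{FRV}. Under the Ma--Trudinger--Wang curvature condition injectivity domains are even convex; see \cite{FGR} for nonfocal manifolds and the recent preprint \cite{OA} for general compact ones. We assume nothing about curvature.

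Unlike \cite{IT,Metsch}, we use no regularity of the conjugate time. We compare a geodesic with once-broken geodesics whose first piece has the same Lorentzian speed. The resulting two-point function vanishes to second order on the diagonal. After division by the squared distance to the diagonal, it is a smooth function in polar coordinates, and the implicit function theorem applies to it. The idea of extending such a quotient to the blown-up diagonal is borrowed from work on the inscribed radius of Euclidean hypersurfaces by Andrews, Langford and McCoy \cite{ALM}. In that setting the quotient is explicit, and Brendle \cite{Brendle} used it to show that the reciprocal of the inscribed radius is semiconvex away from focal points.

\subsection{Setting and results}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\ge2$ and signature $(-,+,\dots,+)$. All manifolds and metrics are $C^\infty$. We write $d$ for the time separation, $d(S,y):=\sup_{x\in S}d(x,y)$, and
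\[
 q(v):=\langle v,v\rangle_g,\qquad |v|_g:=\sqrt{|q(v)|}.
\]
The maximal geodesic with initial velocity $v$ is $c_v$. Lipschitz constants and Hausdorff measures refer to an auxiliary Riemannian metric $h$.

An embedded spacelike submanifold $S$ without boundary, of any codimension, is called \emph{admissible} if it is acausal and $S\cap J^-(y)$ is compact for every $y\in M$. Points, compact acausal spacelike submanifolds and spacelike Cauchy hypersurfaces are examples. We treat two cases at once:
\begin{enumerate}[(a)]
\item $E=TM$, and $S_v:=\{c_v(0)\}$ for $v\in E$;
\item $E$ is the normal bundle of an admissible $S$, and $S_v:=S$ for $v\in E$.
\end{enumerate}
In both, $\cC\subseteq E$ is the set of nonzero future directed causal vectors.

\begin{definition}[Cut time and cut locus]
The \emph{cut time} of $v\in\cC$ is
\[
 \rho(v):=\sup\{t\ge0\mid c_v(t)\text{ exists and } d(S_v,c_v(t))=t|v|_g\}.
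\]
We denote by $\cD$ the set of $v\in\cC$ for which $\rho(v)<\infty$ and the \emph{cut point} $c_v(\rho(v))$ exists. In case (b), $\Cut(S)$ is the set of all cut points, and the \emph{null cut locus} $\Cut_0(S)$ is the set of cut points of null vectors.
\end{definition}

\begin{theorem}[Structure of the cut time]\label{thm:main}
The set $\cD$ is open in $\cC$. For every $v_*\in\cD$ there are an open neighbourhood $U\subseteq E$ of $v_*$ and a smooth function $F:U\times\Sp^{n-1}\to(0,\infty)$ such that
\begin{equation}\label{eq:main}
 \rho(v)=\min_{\xi\in\Sp^{n-1}}F(v,\xi)\qquad\text{for all } v\in U\cap\cC.
\end{equation}
\end{theorem}

\begin{corollary}[Semiconcavity and Lipschitz continuity]\label{cor:lip}
Let $v_*\in\cD$ be timelike or null. On a coordinate ball $U\subseteq E$ around $v_*$, the cut time extends to a function $\tilde\rho$ such that $\tilde\rho-C|\cdot|^2$ is concave, and
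\[
 |\rho(v)-\rho(w)|\le C|v-w|\qquad\text{for all }v,w\in U\cap\cC.
\]
Here $C$ is a constant and $|\cdot|$ is the Euclidean norm of the coordinates.
\end{corollary}

\begin{proof}
On a small ball the functions $F(\cdot,\xi)$ are uniformly bounded in $C^2$. Both properties pass to their minimum.
\end{proof}

The next statement sharpens the bound $n-1$ for the Hausdorff dimension of the cut locus of a point \cite[Corollary 1.5]{Metsch}.

\begin{corollary}[Hausdorff measure of the cut locus]\label{cor:measure}
If $S$ is admissible and $K\subseteq M$ is compact, then
\[
 \mathcal H^{n-1}(\Cut(S)\cap K)<\infty\qquad\text{and}\qquad
 \mathcal H^{n-2}(\Cut_0(S)\cap K)<\infty.
\]
\end{corollary}

\begin{proof}
The $h$-unit vectors in $E$ form a manifold of dimension $n-1$. The null ones, if there are any, form a closed submanifold of dimension $n-2$. By Lemma \ref{lem:basic}(i) and (iii) below, the $h$-unit vectors in $\cD$ with cut point in $K$ form a compact set. By Corollary \ref{cor:lip}, the map $v\mapsto c_v(\rho(v))$ is locally Lipschitz on this set.
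\end{proof}

Both dimensions are attained for a point in the flat spacetime $\R\times\Sp^1\times\R^{n-2}$.

\begin{corollary}[The Riemannian cut time]\label{cor:riem}
Let $(N,g_N)$ be a complete connected Riemannian manifold. Consider its cut time on the nonzero vectors of $TN$, or of the normal bundle of a properly embedded submanifold $\Sigma$. Wherever it is finite, it is locally the minimum of a smooth family over a sphere, and hence locally semiconcave. In particular every injectivity domain is semiconvex: near each boundary point, it is convex in suitable smooth coordinates.
\end{corollary}

\begin{proof}
The product $(\R\times N,-dt^2+g_N)$ is globally hyperbolic and geodesically complete, and $\{0\}\times\Sigma$ is admissible. For a normal vector $u$ (with $\Sigma$ the base point of $u$ in the case of $TN$),
\[
 d\big(\{0\}\times\Sigma,(t|u|,c_u(t))\big)^2=t^2|u|^2-\operatorname{dist}_N(\Sigma,c_u(t))^2 .
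\]
So the Riemannian cut time is $\rho_N(u)=\rho(|u|,u)$, and Theorem \ref{thm:main} applies. In local polar coordinates an injectivity domain is $\{r<\rho_N(\theta)\}$. For large $C$, the map $(r,\theta)\mapsto(r-C|\theta|^2,\theta)$ turns it into the region below a concave graph.
\end{proof}

The representation \eqref{eq:main} says more than semiconcavity. If $f=\min_\xi F(\cdot,\xi)$ is differentiable at $x$ with $df(x)=0$, then $f(x)$ is a critical value of $F$, so these values form a null set by Sard's theorem. This fails for some $C^2$ functions on $\R^3$ \cite{Whitney}. In fact, \eqref{eq:main} has a converse.

\begin{theorem}[Every smooth minimum occurs]\label{thm:converse}
Let $F:\R^k\times\Sp^{m-1}\to(0,\infty)$ be smooth, where $k,m\ge1$. There are a globally hyperbolic metric on $M=\R^{k+m+2}$ and a smooth embedding $x\mapsto v(x)$ of the open unit ball of $\R^k$ into $T_0M$ such that $v(x)\in\cD$ and
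\[
 \rho(v(x))=\min_{\xi\in\Sp^{m-1}}F(x,\xi).
\]
The vectors $v(x)$ can be chosen all timelike or all null.
\end{theorem}

Thus the germs obtained by restricting cut times to submanifolds contained in $\cD$ are exactly the positive minima of smooth families over spheres. The construction uses extra dimensions, and we do not claim a characterization for fixed $n$.

Finally we consider vectors outside $\cD$. The cut time is always lower semicontinuous, and nothing more can be said in general. Let $\Hy$ be the future unit hyperboloid in Minkowski space $\R^{1,n-1}$.

\begin{theorem}[The cut point must exist]\label{thm:lsc}
Let $n\ge2$ and let $T:\Hy\to[1,\infty]$ be lower semicontinuous. There are an open set $0\in M\subseteq\R^{1,n-1}$ and a globally hyperbolic metric on $M$, equal to the Minkowski metric near $0$, such that $\rho=T$ on $\Hy\subseteq T_0M$.
\end{theorem}

Taking $T$ finite at a single point shows that $\{\rho<\infty\}$ need not be open.

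Section \ref{sec:prelim} collects the classical facts we need. Theorems \ref{thm:main}, \ref{thm:converse} and \ref{thm:lsc} are proved in Sections \ref{sec:main}, \ref{sec:converse} and \ref{sec:lsc}. Appendix \ref{app} derives the standard description of cut points in the generality required here.

\section{Preliminaries}\label{sec:prelim}

Causal curves are piecewise smooth and future directed. We use the following facts from \cite[Chapters 10 and 14]{ONeill}; the null case of (C2) is Theorem 10.51 there.
\begin{enumerate}
\item[(C1)] The causal relation is closed, and $J^+(K')\cap J^-(K)$ is compact for compact $K,K'$. No future inextendible causal curve stays in a compact set. The function $d$ is finite and continuous, and if $y\in J^+(x)$, then $x$ and $y$ are joined by a causal geodesic of length $d(x,y)$ (constant if $x=y$).
\item[(C2)] Let $S$ be a spacelike submanifold or a point. A causal curve from $S$ to $y$ of length $d(S,y)$ is, up to parametrization, an unbroken geodesic normal to $S$, and it has no focal point of $S$ before $y$.
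\end{enumerate}

Let $\cO\subseteq E$ be the open set on which $c_v(1)$ exists. Put
\begin{align*}
 \Exp(v)&:=(c_v(0),c_v(1)), & \Phi(v)&:=(c_v(0),q(v)) &&\text{in case (a)},\\
 \Exp(v)&:=c_v(1), & \Phi(v)&:=q(v) &&\text{in case (b)}.
\end{align*}
The map $\Exp$ is defined on $\cO$, and its target has the same dimension as $E$. Its critical points correspond to focal points (conjugate points in case (a)), and we call them \emph{focal} vectors. Zero vectors are not focal.

Let $\overline\cC$ be the union of $\cC$ and the zero section, and let
\[
 \cM:=\{v\in\overline\cC\cap\cO\mid d(S_v,c_v(1))=|v|_g\}
\]
be the set of maximizing vectors. Two distinct vectors $v,w\in\cM$ are \emph{partners} if $\Exp(v)=\Exp(w)$. Let $\cT$ be the set of $v\in\cM$ that are focal or have a partner. The following lemma is well known for a fixed point \cite[Chapter 9]{BEE} and is proved in Appendix \ref{app}.

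\begin{lemma}[Basic properties of cut points]\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item The restriction of $\Exp$ to $\cM$ is proper.
\item If $v,w$ are partners, then $\Phi(v)=\Phi(w)$, and $\dot c_v(1)$ and $\dot c_w(1)$ are linearly independent.
\item $\cT$ is closed in $\cM$, and $\cT=\{\rho(v)v\mid v\in\cD\}$.
\item $\rho$ is positive and lower semicontinuous. The set $\cD$ is open in $\cC$, and $\rho$ is continuous on $\cD$.
\end{enumerate}
\end{lemma}

Since $g$ is nondegenerate on the fibres of $E$, the map $\Phi$ is a submersion off the zero section, \emph{also at null vectors}. Its level sets there have dimension $n-1$. So near any nonzero vector there is a smooth map $\xi$ to $\R^{n-1}$ such that $(\Phi,\xi)$ is a diffeomorphism onto an open set. We call $(\Phi,\xi)$ \emph{adapted coordinates}.

\begin{lemma}[Focal directions are spacelike]\label{lem:gauss}
Let $r\mapsto w_r$ be a smooth curve in $E$ along which $S_{w_r}$ is constant. Put $v:=w_0$, $\zeta:=\partial_r|_0w_r$ and $J(s):=\partial_r|_0\,c_{w_r}(s)$. Then
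\begin{equation}\label{eq:gauss}
 \langle J(s),\dot c_v(s)\rangle_g=\tfrac s2\,dq(\zeta).
\end{equation}
If $v\in\cC$, $\zeta\ne0$ and $J(t)=0$ for some $t>0$, then $d\Phi(\zeta)=0$ and $q(\dot J(t))>0$.
\end{lemma}

\begin{proof}
As $J$ is a Jacobi field, the left side of \eqref{eq:gauss} is affine in $s$. It vanishes at $0$ because $J(0)$ is tangent to $S_v$, and its derivative is $\langle\dot J(0),v\rangle_g=\hf dq(\zeta)$.

If $J(t)=0$, it follows that $dq(\zeta)=0$, hence $d\Phi(\zeta)=0$, and that $\dot J(t)$ is orthogonal to the causal vector $\dot c_v(t)$. Therefore $q(\dot J(t))>0$ unless $\dot J(t)=\kappa\dot c_v(t)$ for some $\kappa\in\R$. In that case $J(s)=\kappa(s-t)\dot c_v(s)$. Since $J(0)=-\kappa tv$ is tangent to $S_v$, we get $\kappa=0$ and $J\equiv0$. This contradicts $\zeta\neq0$.
\end{proof}

\section{Structure of the cut time}\label{sec:main}

We now prove Theorem \ref{thm:main}. Fix $v_*\in\cD$. Since $\rho(\lambda v)=\rho(v)/\lambda$ for $\lambda>0$, we may assume $\rho(v_*)=1$. Put $y_*:=c_{v_*}(1)$.

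A \emph{barrier} is a smooth function $\tau:U\times P\to(0,\infty)$, where $U\subseteq E$ is an open neighbourhood of $v_*$ and $P$ is an $(n-1)$-manifold, such that
\[
 \rho(v)\le\tau(v,p)\qquad\text{for all }v\in U\cap\cC,\ p\in P.
\]
Let $B_R$ be the open ball of radius $R$ around $0$ in $\R^{n-1}$. The theorem reduces to the following lemma, whose proof fills the remainder of the section.

\begin{lemma}[Finitely many barriers suffice]\label{lem:key}
There are barriers $\tau_1,\dots,\tau_N$ on a common set $U\times B_2$ such that every $v\in U\cap\cC$ satisfies $\rho(v)=\tau_i(v,p)$ for some $i$ and some $p\in B_1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}(iv), $\cD$ is open in $\cC$, and we may assume $\rho<2$ on $U\cap\cC$. Embed $N$ disjoint copies of $B_2$ in $\Sp^{n-1}$, and choose $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ on $B_1$. Set
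\[
 F(v,p):=\chi(p)\tau_i(v,p)+2(1-\chi(p))
\]
on the $i$-th copy, and $F:=2$ elsewhere. Then $F$ is smooth. For $v\in U\cap\cC$ we have $F(v,\cdot)\ge\rho(v)$, with equality at some point.
\end{proof}

\subsection{Comparison with broken geodesics}

By Lemma \ref{lem:basic}, the set
\[
 \cF:=\{w\in\cM\mid\Exp(w)=\Exp(v_*)\},
\]
which consists of $v_*$ and its partners, is a compact subset of $\cC$ on which $\Phi=\Phi(v_*)$.

Fix $w_*\in\cF$. The geodesic $c_{w_*}|_{[0,1]}$ maximizes length between its endpoints. By (C2), applied to the point $y_*$ with time reversed, its midpoint $z_*:=c_{w_*}(\hf)$ is not conjugate to $y_*$ along it. By the inverse function theorem, for $(z,y,t)$ near $(z_*,y_*,1)$ there is a unique geodesic
\[
 \gamma_{z,y,t}:[\hf,t]\to M
\]
from $z$ to $y$ whose initial velocity lies in a fixed small neighbourhood of $\dot c_{w_*}(\hf)$. It depends smoothly on $(z,y,t)$, and its endpoints are not conjugate. It may have any causal character. With $\gamma=\gamma_{z,y,t}$, the first variation of its energy $A(z,y,t):=\hf(t-\hf)q(\dot\gamma)$ is
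\begin{equation}\label{eq:first}
 dA=\langle\dot\gamma(t),dy\rangle_g-\langle\dot\gamma(\hf),dz\rangle_g-\hf q(\dot\gamma)\,dt.
\end{equation}

For $(t,v,w)\in\R\times E\times E$ near $(1,v_*,w_*)$, let $\gamma:=\gamma_{c_w(1/2),c_v(t),t}$ and define the smooth function
\[
 G(t,v,w):=\hf(t-\hf)\big(q(\dot\gamma)-q(v)\big).
\]

\begin{lemma}[The comparison function]\label{lem:G}
For $(t,v,w)$ near $(1,v_*,w_*)$ the following hold.
\begin{enumerate}[(i)]
\item $\partial_tG(t,v,w)=-\hf\,q\big(\dot\gamma(t)-\dot c_v(t)\big)$.
\item If $v\in\cC$, $\Phi(w)=\Phi(v)$ and $G(t,v,w)<0$, then $\rho(v)\le t$.
\item If $\Phi(w)=\Phi(v)$ and $c_w(t)=c_v(t)$, then $\gamma=c_w|_{[1/2,t]}$ and $G(t,v,w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:first},
\[
 \partial_tG=\langle\dot\gamma(t),\dot c_v(t)\rangle_g-\hf q(\dot\gamma(t))-\hf q(\dot c_v(t)),
\]
which is (i).

In (ii) we have $q(\dot\gamma)<q(v)=q(w)\le0$. So $c_w$ and $\gamma$ are causal. They are future directed because their velocities are close to those of $c_{w_*}$. Following $c_w$ up to time $\hf$ and then $\gamma$ gives a causal curve from $S_w=S_v$ to $c_v(t)$ of length
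\[
 \hf|v|_g+(t-\hf)|\dot\gamma|_g>t|v|_g.
\]
Hence $c_v$ is not maximizing up to time $t$ or any later time.

Part (iii) follows from the uniqueness of $\gamma$.
\end{proof}

We shall use the implicit function theorem twice, in the following form. Let $H(t,v,p)$ be smooth near $(1,v_*,p_*)$, with $H=0$ and $\partial_tH<0$ at that point. Then there are an open interval $1\in I\subseteq(\hf,2)$, neighbourhoods $U$ of $v_*$ and $P$ of $p_*$, and a smooth $\tau:U\times P\to I$ such that
\begin{equation}\label{eq:ift}
 \operatorname{sign}H(t,v,p)=\operatorname{sign}\big(\tau(v,p)-t\big)\quad\text{on }I\times U\times P.
\end{equation}
By continuity of $\rho$, we always take $U$ so small that $\rho(U\cap\cC)\subseteq I$.

\begin{lemma}[A barrier from a partner]\label{lem:partner}
Let $w_*$ be a partner of $v_*$. Choose adapted coordinates $(\Phi,\xi)$ near $w_*$ with $\xi(w_*)=0$, and let $w(v,p)$ be the vector with coordinates $(\Phi(v),p)$. There is a barrier $\tau$ on a neighbourhood $U\times P$ of $(v_*,0)$ such that, for $v\in U\cap\cC$ and $p\in P$,
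\[
 c_{w(v,p)}(\rho(v))=c_v(\rho(v))\quad\Longrightarrow\quad\tau(v,p)=\rho(v).
\]
\end{lemma}

\begin{proof}
Let $H(t,v,p):=G(t,v,w(v,p))$. The future causal vectors $a:=\dot c_{w_*}(1)$ and $b:=\dot c_{v_*}(1)$ are linearly independent, and $q(a)=q(b)$. By Lemma \ref{lem:G} and the strict reverse Cauchy--Schwarz inequality,
\[
 H(1,v_*,0)=0,\qquad \partial_tH(1,v_*,0)=-\hf q(a-b)=\langle a,b\rangle_g+|a|_g|b|_g<0.
\]
Take $\tau$ from \eqref{eq:ift}. Lemma \ref{lem:G}(ii) gives $\rho(v)\le t$ for every $t\in I$ with $t>\tau(v,p)$, so $\tau$ is a barrier. The implication follows from Lemma \ref{lem:G}(iii).
\end{proof}

\subsection{Barriers at focal points}

We now take $w_*=v_*$ in the definition of $G$. Then $G(t,v,v)=0$ for all $t$, so the preceding argument has to be modified.

Fix adapted coordinates $(\Phi,\xi)$ near $v_*$. For $v$ near $v_*$ and small $\eta\in\R^{n-1}$, let $v\oplus\eta$ be the vector with coordinates $(\Phi(v),\xi(v)+\eta)$. Using a chart of $M$ at $y_*$, define
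\[
 \Delta(t,v,r,\theta):=\frac{c_{v\oplus r\theta}(t)-c_v(t)}{r},\qquad\theta\in\Sp^{n-2},
\]
for $(t,v)$ near $(1,v_*)$ and small $r\neq0$ of either sign. This map extends smoothly to $r=0$. There it is the value at time $t$ of the Jacobi field
\[
 J_{v,\theta}(s):=\partial_r|_0\,c_{v\oplus r\theta}(s).
\]
Let $\Theta:=\{\theta\in\Sp^{n-2}\mid\Delta(1,v_*,0,\theta)=0\}$. This set is compact and may be empty.

\begin{lemma}[A barrier from a focal direction]\label{lem:focal}
Let $\theta_*\in\Theta$. There are a neighbourhood $P$ of $(0,\theta_*)$ in $\R\times\Sp^{n-2}$ and a barrier $\tau$ on $U\times P$ such that, for $v\in U\cap\cC$ and $(r,\theta)\in P$,
\[
 \Delta(\rho(v),v,r,\theta)=0\quad\Longrightarrow\quad\tau(v,r,\theta)=\rho(v).
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and $(t,v)$ near $(1,v_*)$, where $v$ need not be causal. Write $w_r:=v\oplus r\theta$ and $J:=J_{v,\theta}$. Let $\gamma_r$ be the geodesic in the definition of $G(t,v,w_r)$. Then $\gamma_0=c_v|_{[1/2,t]}$, and $Y:=\partial_r|_0\gamma_r$ is a Jacobi field with
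\[
 Y(\hf)=J(\hf),\qquad Y(t)=0.
\]
Since the endpoints of $\gamma_0$ are not conjugate,
\begin{equation}\label{eq:YJ}
 J(t)=0\quad\Longrightarrow\quad Y=J\ \text{ on }[\hf,t].
\end{equation}

Let $Z_r:=\partial_r c_{w_r}(\hf)$. As $q(w_r)$ is constant, \eqref{eq:gauss} shows that $Z_r\perp\dot c_{w_r}(\hf)$ for every $r$. Together with \eqref{eq:first} this gives
\begin{equation}\label{eq:dr}
 \partial_rG(t,v,w_r)=-\langle\dot\gamma_r(\hf),Z_r\rangle_g
 =\langle\dot c_{w_r}(\hf)-\dot\gamma_r(\hf),Z_r\rangle_g.
\end{equation}
So $G(t,v,w_r)$ and its $r$-derivative both vanish at $r=0$. By Taylor's formula with integral remainder,
\[
 G(t,v,v\oplus r\theta)=r^2H(t,v,r,\theta)
\]
for a function $H$ that is smooth in all variables, including at $r=0$. Differentiating \eqref{eq:dr} at $r=0$ yields
\begin{equation}\label{eq:H0}
 H(t,v,0,\theta)=\hf\langle\dot J(\hf)-\dot Y(\hf),J(\hf)\rangle_g.
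\end{equation}
By Lemma \ref{lem:G}(i), $r^2\partial_tH=-\hf q(\dot\gamma_r(t)-\dot\gamma_0(t))$. The vectors $\dot\gamma_r(t)$ lie in the fixed space $T_{c_v(t)}M$, and their derivative at $r=0$ is $\dot Y(t)$. Hence
\begin{equation}\label{eq:Ht}
 \partial_tH(t,v,0,\theta)=-\hf q(\dot Y(t)).
\end{equation}

We draw two conclusions. First,
\begin{equation}\label{eq:zero}
 \Delta(t,v,r,\theta)=0\quad\Longrightarrow\quad H(t,v,r,\theta)=0.
\end{equation}
For $r\ne0$ this is Lemma \ref{lem:G}(iii), and for $r=0$ it follows from \eqref{eq:YJ} and \eqref{eq:H0}. In particular $H(1,v_*,0,\theta_*)=0$. Second, by \eqref{eq:YJ}, \eqref{eq:Ht} and Lemma \ref{lem:gauss},
\[
 \partial_tH(1,v_*,0,\theta_*)=-\hf q\big(\dot J_{v_*,\theta_*}(1)\big)<0,
\]
whether $v_*$ is timelike or null.

Take $\tau$ from \eqref{eq:ift}, with $p=(r,\theta)$, and let $v\in U\cap\cC$. If $r\neq0$ and $t\in I$ exceeds $\tau(v,r,\theta)$, then $G=r^2H<0$. So $\rho(v)\le\tau(v,r,\theta)$ by Lemma \ref{lem:G}(ii). By continuity of $\tau$, the inequality also holds for $r=0$. Thus $\tau$ is a barrier, and the asserted implication follows from \eqref{eq:zero}.
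\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

For each $\theta_*\in\Theta$ take the barrier of Lemma \ref{lem:focal}. Shrink $P$ and identify it with $B_2$ so that $(0,\theta_*)$ corresponds to $0$. Finitely many of the resulting copies of $B_1$ cover $\{0\}\times\Theta$. Let $O\subseteq\R\times\Sp^{n-2}$ be their union. There is $\delta>0$ such that, for all $v\in\cC$ near $v_*$,
\begin{equation}\label{eq:near}
 0\le r<\delta\ \text{ and }\ \Delta(\rho(v),v,r,\theta)=0\quad\Longrightarrow\quad(r,\theta)\in O.
\end{equation}
Indeed, if $v_k\to v_*$, $r_k\to0$ and $\Delta(\rho(v_k),v_k,r_k,\theta_k)=0$, then every limit point of $(\theta_k)$ lies in $\Theta$.

The set $\{v_*\oplus\eta\mid|\eta|<\delta\}$ is open in the level set of $\Phi$ that contains $\cF$. Removing it from $\cF$ leaves a compact set $\cF'$ of partners of $v_*$. For each $w_*\in\cF'$ take the barrier of Lemma \ref{lem:partner}. Shrink $P$ and rescale the coordinate $\xi$ near $w_*$ so that $P=B_2$. Then $\{|\xi|<1\}$ is an open neighbourhood of $w_*$ in $E$, and finitely many of these neighbourhoods cover $\cF'$.

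We have selected finitely many barriers, and we restrict them to a common $U$. Suppose that the conclusion of the lemma fails for these barriers at vectors $v_k\in\cC$ with $v_k\to v_*$. By Lemma \ref{lem:basic}, $t_k:=\rho(v_k)\to1$, and $t_kv_k\in\cT$ for large $k$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: every $t_kv_k$ is focal.} The differential of $v\mapsto\Exp(t_kv)$ at $v_k$ has a nonzero kernel vector $\zeta$. In case (a) it is tangent to the fibre of $TM$, so Lemma \ref{lem:gauss} applies in both cases and gives $d\Phi(\zeta)=0$. Hence $\zeta$ is a multiple of $\partial_r|_0(v_k\oplus r\theta_k)$ for some $\theta_k$, and $\Delta(t_k,v_k,0,\theta_k)=0$. By \eqref{eq:near} and Lemma \ref{lem:focal}, the conclusion holds at $v_k$ for large $k$. This is a contradiction.

\emph{Case 2: every $t_kv_k$ has a partner $t_kw_k$.} Then
\[
 w_k\ne v_k,\qquad\Phi(w_k)=\Phi(v_k),\qquad c_{w_k}(t_k)=c_{v_k}(t_k).
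\]
By properness we may assume $w_k\to w\in\cF$. If $w\in\cF'$, then for large $k$ we have $w_k=w(v_k,p_k)$ with $p_k\in B_1$ in one of the selected charts, and Lemma \ref{lem:partner} applies. If $w\notin\cF'$, then for large $k$ we have $w_k=v_k\oplus r_k\theta_k$ with $0<r_k<\delta$. So $\Delta(t_k,v_k,r_k,\theta_k)=0$, and \eqref{eq:near} and Lemma \ref{lem:focal} apply. Either way the conclusion holds at $v_k$, again a contradiction.

The lemma therefore holds after shrinking $U$. \qed

\section{Realizing a prescribed minimum}\label{sec:converse}

Here we prove Theorem \ref{thm:converse}. We construct a mechanical system with the required cut times and then pass to its Eisenhart lift \cite{Eisenhart}.

Let $f:=\min_\xi F(\cdot,\xi)$. By the homogeneity of $\rho$ we may multiply $F$ by a constant, and we may change it for $|x|>1$. So assume that $F\ge2$, with equality for large $|x|$. Then $K:=F/(F-1)$ takes values in $(1,2]$ and has bounded derivatives. We write points of $\R^{k}\times\R^m$ as $p=(p',p'')$ and put $\hat x:=(x,0)$.

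\begin{lemma}[A bump with prescribed touching paraboloids]\label{lem:bump}
There is a smooth function $\varphi\ge0$ on $\R^{k+m}$, with compact support in $\{p''\neq0\}$, such that
\[
 \sup_{p\ne\hat x}\frac{2\varphi(p)}{|p-\hat x|^2}=\frac{f(x)}{f(x)-1}\qquad\text{for }|x|<1.
\]
\end{lemma}

\begin{proof}
The right side equals $\max_\xi K(x,\xi)$. For $p''\ne0$ let
\[
 \varphi_0(p):=\min_{x\in\R^k}\ \hf K\big(x,p''/|p''|\big)\big(|x-p'|^2+|p''|^2\big).
\]
Comparison with $x=p'$ shows that every minimizer lies in the ball $|x-p'|\le|p''|$. On this ball the Hessian in $x$ is $K\cdot\mathrm{Id}+O(|p''|)$. So there is $\ep>0$ such that for $0<|p''|<2\ep$ the minimizer $X(p)$ is unique and nondegenerate. Both $X$ and $\varphi_0$ are then smooth on this region. Let $\varphi:=\chi\varphi_0$, where $0\le\chi\le1$ is smooth, has compact support in this region, and equals $1$ on $\{|p'|\le1+\ep,\ |p''|=\ep\}$.

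The inequality ``$\le$'' follows from the definition of $\varphi_0$. For the converse, fix $|x|<1$ and $\xi\in\Sp^{m-1}$. The map $p'\mapsto x+p'-X(p',\ep\xi)$ sends the closed $\ep$-ball around $x$ to itself, so it has a fixed point $p'$ by Brouwer's theorem. For $p=(p',\ep\xi)$ we have $X(p)=x$ and $\chi(p)=1$. Hence $2\varphi(p)=K(x,\xi)|p-\hat x|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\emph{The potential.} For $u>0$ and $y\in\R^{k+m}$ let $W_0(u,y):=|y|^2/(2u)$. It solves $\partial_uW+\hf|\nabla W|^2=0$. For small $\delta>0$ and $|u-1|<3\delta$, the characteristic maps $p\mapsto up-(u-1)\nabla\varphi(p)$ are diffeomorphisms. So for these $u$ the equation has a smooth solution $W_1$ with $W_1(1,p)=\hf|p|^2-\varphi(p)$, and $W_1(u,y)=W_0(u,y)$ unless $y/u\in\supp\varphi$.

Take a smooth $\beta$ with $\beta(u)=0$ for $u\le1-2\delta$ and $\beta(u)=1$ for $u\ge1-\delta$. For $0<u\le1$ set
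\[
 W:=(1-\beta)W_0+\beta W_1,\qquad V:=-\partial_uW-\hf|\nabla W|^2.
\]
Then $V$ has compact support in $\{0<u<1,\ y''\ne0\}$, and we extend it by zero to $\R\times\R^{k+m}$.

\emph{The action.} Let $L:=\hf|\dot y|^2-V(u,y)$, and let $\mathcal A(t,y)$ be the infimum of $\int_0^tL\,du$ over piecewise smooth paths from $0$ to $y$. For $0<u\le1$,
\[
 L=\hf|\dot y-\nabla W|^2+\frac{d}{du}W(u,y(u)),
\]
and $W(u,y(u))\to0$ as $u\to0$. Backward integral curves of $\nabla W$ become straight lines through the origin for small $u$. Hence $\mathcal A(1,\cdot)=W(1,\cdot)$. Since $V=0$ for $u\ge1$, we obtain for $t>1$
\begin{align*}
 \mathcal A(t,t\hat x)-\frac t2|x|^2
 &=\inf_p\Big(\frac{|p|^2}2-\varphi(p)+\frac{|t\hat x-p|^2}{2(t-1)}\Big)-\frac t2|x|^2\\
 &=\inf_p\Big(\frac{t}{2(t-1)}|p-\hat x|^2-\varphi(p)\Big).
\end{align*}
For $|x|<1$, Lemma \ref{lem:bump} shows that this is zero if $1<t\le f(x)$ and negative if $t>f(x)$.

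\emph{The spacetime.} On $M=\R\times\R\times\R^{k+m}$, with coordinates $(u,s,y)$, let
\[
 g:=-2\,du\,ds-2V(u,y)\,du^2+|dy|^2,
\]
time oriented so that $\partial_s$ is future directed. Replacing $V$ by $\max V$ gives a Lorentzian metric $g_0\le g$ with constant coefficients. Every $g$-causal curve is $g_0$-causal, so a $g_0$-spacelike hyperplane is a Cauchy hypersurface for $g$. Thus $g$ is globally hyperbolic.

A timelike curve from $0$ to $(t,s,y)$ can be parametrized by $u$. Its length is
\[
 \int_0^t\sqrt{2(\dot s-L)}\,du\le\Big(2t\Big(s-\int_0^tL\,du\Big)\Big)^{1/2},
\]
with equality if $\dot s-L$ is constant. Every path $y(u)$ of action less than $s$ has a timelike lift of this kind. Therefore
\[
 d\big(0,(t,s,y)\big)^2=2t\max\{s-\mathcal A(t,y),0\}\qquad(t>0).
\]

Let $|x|<1$ and $v=(1,b,\hat x)$ with $b\ge\hf|x|^2$. Since $V$ vanishes near $\{y''=0\}$, we have $c_v(t)=tv$ for all $t$, and $|v|_g^2=2b-|x|^2$. So $d(0,tv)=t|v|_g$ if and only if $\mathcal A(t,t\hat x)=\frac t2|x|^2$. This gives $v\in\cD$ and $\rho(v)=f(x)$. The choice $b=1$ yields timelike vectors, and $b=\hf|x|^2$ yields null vectors.
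\end{proof}

\section{The cut time along incomplete geodesics}\label{sec:lsc}

To prove Theorem \ref{thm:lsc}, we delete a closed set from Minkowski space and narrow the light cones near it.

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Write points of the Minkowski cone $I^+(0)$ as $\sigma\theta$ with $\sigma>0$ and $\theta\in\Hy$. There the Minkowski metric is $-d\sigma^2+\sigma^2g_{\Hy}$. Since $T\ge1$ is lower semicontinuous, the set $Z:=\{\sigma\theta\mid\sigma\ge T(\theta)\}$ is closed in $\R^n$. Let $M:=\R^n\setminus Z$, a star-shaped open set.

Choose a smooth $\psi\ge0$ on $\R^n$ with zero set $Z$. Choose a smooth $\beta\ge0$ on $\R$ with $\beta=0$ on $(-\infty,\frac13]$ and $\beta=1$ on $[\frac23,\infty)$. On $M\cap I^+(0)$ define
\[
 \phi(\sigma\theta):=\int_0^\sigma\frac{\beta(r)}{\psi(r\theta)}\,dr,\qquad
 g:=-d\sigma^2+\big(\sigma^2+|d_\theta\phi|_{g_\Hy}^2\big)g_{\Hy}.
\]
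For $\sigma\le\frac13$ this is the Minkowski metric, and we extend it as such to the rest of $M$. Every $g$-causal vector is causal for the Minkowski metric.

We claim that $\phi\to\infty$ at $Z$. Let $\sigma_j\theta_j\in M$ converge to $\sigma\theta\in Z$. For every $0<r<T(\theta)$, monotonicity in $\sigma$ gives $\liminf_j\phi(\sigma_j\theta_j)\ge\phi(r\theta)$. The right side tends to infinity as $r\uparrow T(\theta)$, because $\psi(r\theta)=O(T(\theta)-r)$. This proves the claim.

Along a future causal curve in $M\cap I^+(0)$ we have $\dot\sigma\ge|d_\theta\phi|\,|\dot\theta|$. As $\partial_\sigma\phi\ge0$, the function $\sigma+\phi$ is nondecreasing along the curve. By the claim, no causal curve converges to a point of $Z$ towards the past.

It follows that $\{x^0=0\}$ is a Cauchy hypersurface, where $x^0$ is Minkowski time. Indeed, $x^0$ increases strictly along causal curves. An inextendible causal curve contained in $\{x^0<0\}$ would have a future endpoint in $\{x^0\le0\}\subseteq M$. One contained in $\{x^0>0\}$ would have a past limit point in $\R^n$, which lies in $M$ by the preceding paragraph. Both are impossible, so $(M,g)$ is globally hyperbolic.

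By the form of $g$, the rays $\sigma\mapsto\sigma\theta$ are unit speed geodesics, defined for $\sigma\geq0$ exactly on $[0,T(\theta))$. A causal curve from $0$ to $\sigma\theta$ has length zero until it enters $I^+(0)$, and speed at most $\dot\sigma$ afterwards. So $d(0,\sigma\theta)=\sigma$, and hence $\rho(\theta)=T(\theta)$.
\end{proof}

\appendix
\section{Cut points and focal points}\label{app}

The arguments below are the usual ones for a fixed point; compare \cite[Chapter 9]{BEE} and \cite[Appendix A]{Metsch}.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We begin with two observations. First, $v\mapsto d(S_v,c_v(1))$ is lower semicontinuous on $\cO$ and is at least $|v|_g$ on $\overline\cC\cap\cO$. So $\cM$ is closed in $\cO$. Second, for every $v\in\overline\cC\cap\cO$ there is $w\in\cM$ with $\Exp(w)=\Exp(v)$. To find it, maximize $d(\cdot,c_v(1))$ over the nonempty compact set $S_v\cap J^-(c_v(1))$ and apply (C1) and (C2).

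(i) Let $v_k\in\cM$ with $\Exp(v_k)$ convergent. The points $c_{v_k}(1)$ lie in a compact set $K$. The base points also lie in a compact set $K'$, which in case (b) we can take in $S$ by covering $K$ with finitely many sets $I^-(y)$. So all segments $c_{v_k}([0,1])$ lie in the compact set $J^+(K')\cap J^-(K)$.

If $|v_k|_h\to\infty$ along a subsequence, a limit point of $v_k/|v_k|_h$ generates a future inextendible causal geodesic in this compact set, contrary to (C1). Hence a subsequence converges to some $v\in\overline\cC$. If $c_v(1)$ did not exist, $c_v$ would contradict (C1) in the same way. Thus $v\in\cO$, and therefore $v\in\cM$.

(ii) Partners satisfy $S_v=S_w$ and $|v|_g=|w|_g$, so $\Phi(v)=\Phi(w)$. If $v$ were zero, $c_w|_{[0,1]}$ would join two points of $S_v$. Acausality would then force $w$ to be zero and equal to $v$. So $v,w\neq0$. Suppose $\dot c_w(1)=\kappa\dot c_v(1)$, where by symmetry $0<\kappa\le1$. Then $c_v(1-\kappa)=c_w(0)\in S_v$. Acausality gives $\kappa=1$ and $w=v$, a contradiction.

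(iii) and (iv). We first show that $\cT$ is closed in $\cM$. Limits of focal vectors are focal. If $v_k\to v$ in $\cM$ and $v_k$ has a partner $w_k$, then by (i) a subsequence of $(w_k)$ converges to some $w\in\cM$ with $\Exp(w)=\Exp(v)$. Either $w$ is a partner of $v$, or $w=v$. In the second case $\Exp$ is not injective near $v$, so $v$ is focal.

Next, $\cM\setminus\cT$ is open in $\overline\cC$. Let $v_k\in\overline\cC$ converge to $v\in\cM\setminus\cT$, and for large $k$ choose $w_k\in\cM$ with $\Exp(w_k)=\Exp(v_k)$. As $v$ has no partner, (i) gives $w_k\to v$. As $\Exp$ is injective near $v$, we get $v_k=w_k\in\cM$ for large $k$. Finally $v_k\notin\cT$ for large $k$, because $\cT$ is closed in $\cM$.

We claim that for $v\in\cC$ and $t\ge0$,
\begin{equation}\label{eq:char}
 t<\rho(v)\quad\Longleftrightarrow\quad tv\in\cM\setminus\cT.
\end{equation}
The implication ``$\Leftarrow$'' follows from the openness just proved. For ``$\Rightarrow$'', choose $t'>t$ with $t'v\in\cM$. Then $tv\in\cM$ by the reverse triangle inequality, and $tv$ is not focal by (C2). If $tv$ had a partner $w$, then $c_w|_{[0,1]}$ followed by $c_v|_{[t,t']}$ would be a maximizing curve from $S_v$. By (ii) it would have a corner, contrary to (C2).

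Zero vectors lie in $\cM\setminus\cT$. So \eqref{eq:char} shows that $\rho$ is positive and lower semicontinuous. Since $\cM$ is closed in $\cO$, it also shows that $tv\in\cT$ if and only if $v\in\cD$ and $t=\rho(v)$. This completes (iii).

Finally, let $v\in\cD$ and let $t>\rho(v)$ be close to $\rho(v)$. Then $tv$ lies in the open set $\cO\setminus\cM$. Every $v'\in\cC$ near $v$ therefore satisfies $tv'\in\cO$ and $\rho(v')\le t$. Hence $\cD$ is open in $\cC$, and $\rho$ is upper semicontinuous on $\cD$.
\end{proof}

\end{document}
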